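\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\lay}{\mathrm{in}}
\newcommand{\st}{\mathrm{st}}

\begin{document}
\title{The large diffusion limit for the semilinear heat equation\\
with a dynamical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large diffusion limit for heat equations with convex superlinear sources and a dynamical boundary condition. The domain is smooth, possibly unbounded, and the data need not be small. Below a critical amplitude, and under a decay condition which is void in bounded domains, the solutions converge to the minimal solution of the corresponding elliptic problem, and the life spans converge for all but countably many amplitudes. Above the critical amplitude, the solutions blow up in the initial layer. In a half-space we find the exact asymptotics of the threshold for global existence. This shows how the Fujita exponent $1+2/N$ turns into the exponent $1+2/(N-1)$ of the elliptic problem.
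\end{abstract}
\vspace{10pt}
Keywords: semilinear heat equation, dynamical boundary condition, large diffusion limit, life span, Fujita exponent

\section{Introduction}
This paper is about the limit $\e\to0$ in the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{ll}
\e\partial_tu_\e-\Delta u_\e=f(u_\e), & x\in\Omega,\ t>0,\vspace{4pt}\\
\partial_tu_\e+\partial_\nu u_\e=g(u_\e),\qquad & x\in\partial\Omega,\ t>0,\vspace{4pt}\\
u_\e(x,0)=\kappa\varphi(x), & x\in\Omega,\vspace{4pt}\\
u_\e(x,0)=\kappa\varphi_b(x), & x\in\partial\Omega.
\end{array}
\right.
\end{equation}
Here $0<\e\le1$, $\kappa>0$, and $\Omega\subset\R^N$, $N\ge2$, is a domain with nonempty smooth boundary and outer unit normal $\nu$. No uniformity of $\partial\Omega$ at infinity is required. The data are nonnegative, bounded and tend to zero at infinity, $\varphi$ is a Borel function, and $\varphi_b$ is continuous. They need not be compatible. We write $\Phi$ for the function on $\Ob$ which equals $\varphi$ in $\Omega$ and $\varphi_b$ on $\partial\Omega$. We always assume:
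\begin{itemize}
\item[(F)] $f,g\in C^1([0,\infty))$ are nonnegative and convex, $s^{-m}f(s)$ and $s^{-m}g(s)$ are nondecreasing for some $m>1$, and $f(s)=O(s^p)$ as $s\to0$ for some $p>1$.
\end{itemize}
Superlinear powers, $e^s-1-s$ and the zero function are admissible. The formal limit of \eqref{eq:1.1} is
\begin{equation}\label{eq:1.2}
\left\{
\begin{array}{ll}
-\Delta u=f(u), & x\in\Omega,\ t>0,\vspace{4pt}\\
\partial_tu+\partial_\nu u=g(u),\qquad & x\in\partial\Omega,\ t>0,\vspace{4pt}\\
u(x,0)=\kappa\varphi_b(x), & x\in\partial\Omega.
\end{array}
\right.
\end{equation}

For $f=g=0$ and $\Omega=\R^N_+$, the convergence $u_\e\to u$ was proved by Fila, Ishige and Kawakami \cite{FIK21}. The optimal rate was found in \cite{FIKL19}, the exterior of a ball was treated in \cite{FIKL20}, and surface diffusion was added in \cite{IKK26}. An earlier result for the eikonal equation is in \cite{AAIY}. With superlinear sources, the two problems have been studied separately: see for example \cite{E93,IKK25} for \eqref{eq:1.1} and \cite{AF,E92,FM,FIK13,FIK16,FIK17} for \eqref{eq:1.2}. We know of no result that connects them.

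The connection cannot be as simple as in the linear case. Solutions blow up, and the equation $-\Delta u=f(u)$ may have several solutions with given boundary values, or none. The critical exponents also disagree. Let $\Omega=\R^N_+$, $f(s)=s^p$, $g=0$, and set
$$
p_F:=1+\frac2N,\qquad p_*:=1+\frac2{N-1}.
$$
For every $\e$, problem \eqref{eq:1.1} has positive global solutions exactly when $p>p_F$, by \cite{IKK25}. Problem \eqref{eq:1.2} has positive global solutions if $p>p_*$, but not even local ones if $p\le p_*$, by \cite{FIK13,FIK16}. Our purpose is to decide when the limit exists, which solution it selects, what happens to the life span, and how one critical exponent becomes the other.

Two more problems enter the answer. The initial layer is described, in the time $\tau=t/\e$, by
\begin{equation}\label{eq:1.3}
\partial_\tau w-\Delta w=f(w)\ \mbox{ in }\Omega,\qquad w=\kappa\varphi_b\ \mbox{ on }\partial\Omega,\qquad w(\cdot,0)=\kappa\varphi,
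\end{equation}
and its steady states solve
\begin{equation}\label{eq:1.4}
-\Delta v=f(v)\ \mbox{ in }\Omega,\qquad v=\kappa\varphi_b\ \mbox{ on }\partial\Omega.
\end{equation}

We define solutions by integral equations. Since explicit kernels are not available, we express them through the reflected Brownian motion
$$
X_s=x+\sqrt2B_s-\int_0^s\nu(X_r)\,dL_r
$$
in $\Ob$, where $L$ is the boundary local time (see \cite{LS}). We use $X$ only while $L$ is bounded, so it cannot explode. Let $\sigma$ be the first time at which $X\in\partial\Omega$, and put
$$
\zeta_\e(t):=\inf\{s\ge0:\ \e s+L_s\ge t\},\qquad 0\le\e\le1.
$$
This is the classical time change for Wentzell boundary conditions \cite{IW}. To each problem we attach a path $Y$ and a terminal time $\zeta$:
$$
\begin{array}{lll}
Y_s=(X_s,\,t-\e s-L_s),\quad & \zeta=\zeta_\e(t) & \mbox{for \eqref{eq:1.1}, and for \eqref{eq:1.2} with $\e=0$},\\
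Y_s=(X_s,\,\tau-s), & \zeta=\min\{\sigma,\tau\}\quad & \mbox{for \eqref{eq:1.3}},\\
Y_s=X_s, & \zeta=\sigma & \mbox{for \eqref{eq:1.4}}.
\end{array}
$$
In each case we set
$$
h:=\E_x[\Phi(X_\zeta);\,\zeta<\infty],\qquad
\G[a,b]:=\E_x\left[\int_0^\zeta a(Y_s)\,ds+\int_0^\zeta b(Y_s)\,dL_s\right],
$$
$$
\cN[\psi]:=\G[f(\psi),g(\psi)],\qquad \F[\psi]:=\kappa h+\cN[\psi].
$$
The subscripts $\e$, $0$, $\lay$, $\st$ refer to \eqref{eq:1.1}--\eqref{eq:1.4}, in this order. Let $Q_T:=\Ob\times(0,T]$.

\begin{definition}\label{D:1.1}
A nonnegative Borel function $\psi$ is a solution if $\psi=\F[\psi]$, and a supersolution if $\psi\ge\F[\psi]$. The minimal solution is the increasing limit, with values in $[0,\infty]$, of the iterates $\psi^{(0)}=0$, $\psi^{(n+1)}=\F[\psi^{(n)}]$. The life span is the supremum of those $T$ for which the minimal solution is bounded in $Q_T$, and is zero if there are none.
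\end{definition}
By It\^o's formula, bounded classical solutions of \eqref{eq:1.1} are solutions in this sense, and nonnegative classical solutions of \eqref{eq:1.2} lie above the minimal one. In the half-space we obtain the usual Duhamel formula, see \eqref{eq:4.1}.

We denote the four minimal solutions by $u_\e$, $u$, $w$, $v$, and the three life spans by $T_\e(\kappa)$, $T_0(\kappa)$, $T_\lay(\kappa)$. The life spans are nonincreasing in $\kappa$, so they have one-sided limits, written $T_0(\kappa\pm)$ and so on. The critical amplitude is
$$
\kappa^*:=\sup\{\kappa>0:\ T_\lay(\kappa)=\infty\}\in[0,\infty].
$$
The decay condition that we use is:
\begin{itemize}
\item[(H)] There are $q\in(1,p)$, $K>0$ and a positive function $Z\in C^2(\Ob)$, tending to zero at infinity, such that
$$
-\Delta Z\ge K^{-1}Z^q\ \mbox{ in }\Omega,\qquad \partial_\nu Z\ge-KZ\ \mbox{ on }\partial\Omega,\qquad \Phi\le KZ.
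$$
\end{itemize}

Our first theorem describes the limit on both sides of $\kappa^*$.
\begin{theorem}\label{T:1.1}
\begin{itemize}
\item[{\rm(a)}] Assume {\rm(H)}. Then $\kappa^*>0$. If $0<\kappa<\kappa^*$, then $v$ is bounded, $w(\tau)\to v$ uniformly as $\tau\to\infty$, and
\begin{equation}\label{eq:1.5}
0<T_0(\kappa+)\le\liminf_{\e\to0}T_\e(\kappa)\le\limsup_{\e\to0}T_\e(\kappa)\le T_0(\kappa-).
\end{equation}
Moreover, for every $T<T_0(\kappa+)$,
\begin{equation}\label{eq:1.6}
\lim_{\e\to0}\,\sup_{Q_T}\,\big|u_\e(x,t)-u(x,t)-w(x,t/\e)+v(x)\big|=0.
\end{equation}
In particular, $u_\e\to u$ uniformly on $\Ob\times[t_1,T]$ for every $t_1>0$.
\item[{\rm(b)}] If $\kappa>\kappa^*$, then
$$
0<T_\lay(\kappa)\le\liminf_{\e\to0}\frac{T_\e(\kappa)}\e\le\limsup_{\e\to0}\frac{T_\e(\kappa)}\e\le T_\lay(\kappa-)<\infty,
$$
and $u_\e(x,\e\tau)\to w(x,\tau)$ uniformly in $Q_{\tau_1}$ for every $\tau_1<T_\lay(\kappa)$.
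\end{itemize}
\end{theorem}
So $\varphi$ decides, through $\kappa^*$, whether the limit exists, but it has no effect on the limit itself.
\begin{corollary}\label{C:1.1}
Assume {\rm(H)}. Then $T_\e(\kappa)\to T_0(\kappa)$ for all but countably many $\kappa<\kappa^*$. If $\varphi=0$, then $\kappa^*=\sup\{\kappa:T_0(\kappa)>0\}$, and $T_\e(\kappa)\to T_0(\kappa)$ for all but countably many $\kappa>0$.
\end{corollary}

\begin{remark}\label{R:1.1}
{\rm Condition (H) holds for all data if $\Omega$ is bounded. If $\Phi=O(|x|^{-b})$ for some $b>2/(p-1)$, then it also holds in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega$ is arbitrary, $N\ge3$ and $p>N/(N-2)$;
\item[(ii)] $\Omega\subset\R^N_+$ and $p>p_*$.
\end{itemize}
These ranges are sharp. If $f(s)=s^p$ and $\varphi_b\not\equiv0$, then $\kappa^*=0$ in exterior domains when $(N-2)p\le N$, and in $\R^N_+$ when $p\le p_*$. For this $f$ and compactly supported data with $\varphi_b\not\equiv0$, Theorem~\ref{T:1.1} therefore covers every $p>1$ and every $\kappa\ne\kappa^*$ in bounded domains, exterior domains and the half-space. We make no claim about $\kappa=\kappa^*$.}
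\end{remark}

The second theorem relates the exponents $p_F$ and $p_*$. Let $P(x)=c_Nx_N|x|^{-N}$, $c_N=2/|S^{N-1}|$, be the Poisson kernel, and let $e_N=(0,\dots,0,1)$.
\begin{theorem}\label{T:1.2}
Let $\Omega=\R^N_+$, $f(s)=s^p$ and $g=0$. Assume that $\Phi$ has compact support and that $M:=\int_{\partial\Omega}\varphi_b>0$. Set $\kappa_\e:=\sup\{\kappa:T_\e(\kappa)=\infty\}$. Then the following hold as $\e\to0$.
\begin{itemize}
\item[{\rm(a)}] If $p>p_*$, then $\kappa_\e\to\kappa^*\in(0,\infty)$. For $\kappa<\kappa^*$ we have $u(x,t)=v(x+te_N)$, and \eqref{eq:1.6} holds on all of $\Ob\times(0,\infty)$.
\item[{\rm(b)}] If $p=p_*$, then
$$
\kappa_\e M\sim\big((p-1)A\,|\log\e|\big)^{-\frac1{p-1}},\qquad A:=\int_{\R^N_+}P(x+e_N)^p\,dx.
$$
\item[{\rm(c)}] If $p_F<p<p_*$, then
$$
\kappa_\e M\sim M_p\,\e^{\frac2{p-1}-(N-1)},
$$
where $M_p\in(0,\infty)$ depends only on $N$ and $p$.
\end{itemize}
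\end{theorem}
For $p\le p_F$ one has $\kappa_\e=0$ by \cite{IKK25}, so all $p>1$ are accounted for. The constant $M_p$ is the largest admissible mass of a Dirac measure on the boundary when $\e=1$; see \eqref{eq:4.7}. For $N=2$ and $p=3$, assertion (b) reads $\kappa_\e M\sim2\pi(3|\log\e|)^{-1/2}$.

The main difficulty in Theorem~\ref{T:1.1} is that there is neither smallness nor a spectral gap. We use instead that existence at one amplitude makes the solution at any smaller amplitude comparable to the solution $h$ of the linear problem, with a universal constant. The iterates then converge geometrically, uniformly in $\e$, and the limit can be taken one iterate at a time. The comparison is an adaptation of the concave transformations of \cite{BCMR}; see \cite{BC,GV} for related elliptic estimates.

Section~2 contains this comparison and a boundary estimate that is uniform in $\e$. Theorems~\ref{T:1.1} and~\ref{T:1.2} are proved in Sections~3 and~4.

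\section{Preliminaries}
Below, $C$ and $c$ stand for positive constants that do not depend on $x$, $t$ or $\e$, and $\|\cdot\|$ is the supremum norm on $\Ob$. We write $\F^\kappa$ when the amplitude matters. By (F), $f(s)+g(s)=O(s^m)$ as $s\to0$. We extend $f$ and $g$ by zero to $s<0$, and they remain convex and $C^1$. The following facts are standard. They hold for any bounded Borel function $\Phi\ge0$.
\begin{itemize}
\item[($\rm P_1$)] For a stopping time $S\le\zeta$, the strong Markov property gives
$$
\F[\psi]=\E_x\left[\F[\psi](Y_S)+\int_0^Sf(\psi(Y_s))\,ds+\int_0^Sg(\psi(Y_s))\,dL_s\right].
$$
Here $\F[\psi](Y_S)$ means $\kappa\Phi(X_\zeta)$ if $S=\zeta<\infty$, and $0$ if $S=\infty$.
\item[($\rm P_2$)] Let $0\le\psi\in C^{2,1}(\Ob\times[0,T])$. Suppose that $a:=\e\partial_t\psi-\Delta\psi\ge0$ in $\Omega$ and $b:=\partial_t\psi+\partial_\nu\psi\ge0$ on $\partial\Omega$. Then It\^o's formula and Fatou's lemma give
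$$
\psi\ge\E_x[\psi(Y_\zeta);\,\zeta<\infty]+\G_\e[a,b].
$$
The analogue holds for \eqref{eq:1.3} and \eqref{eq:1.4}, with no boundary inequality. In particular, classical supersolutions are supersolutions.
\item[($\rm P_3$)] $\F$ is monotone and convex in $(\Phi,\psi)$. Hence the minimal solution lies below every supersolution, and an average of supersolutions is a supersolution for the averaged data.
\item[($\rm P_4$)] Let $\e>0$. Since $ds+dL_s\le\e^{-1}d(\e s+L_s)$, we have
\begin{equation}\label{eq:2.1}
\G_\e[e^{\lambda t/\e},e^{\lambda t/\e}]\le\lambda^{-1}e^{\lambda t/\e},\qquad\lambda>0.
\end{equation}
So bounded solutions of \eqref{eq:1.1} are unique. By ($\rm P_1$) they can be restarted at any time, and they then exist for a further time that depends only on $\e$ and on their supremum. The same is true for \eqref{eq:1.3}.
\item[($\rm P_5$)] Let $\sigma_R$ be the first time at which $|X|\ge R$. It\^o's formula for $|x|^2$ gives $\E_x[\min\{\zeta_0(T),\sigma_R\}]\le(R^2+2RT)/(2N)$. Note also that $\sigma\le\zeta_0(T)$.
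\end{itemize}

\begin{lemma}\label{L:2.1}
Consider one of the problems \eqref{eq:1.1}--\eqref{eq:1.3}, and let $0<\kappa<\kappa'$. Suppose that the minimal solution with amplitude $\kappa'$ is bounded in $Q_T$. Then the minimal solution $\psi$ with amplitude $\kappa$ and its iterates satisfy
\begin{equation}\label{eq:2.2}
\psi\le C\kappa h,\qquad0\le\psi-\psi^{(n)}\le C\kappa\rho^nh\qquad\mbox{in }Q_T,
\end{equation}
where $C$ and $\rho\in(0,1)$ depend only on $m$ and $\kappa/\kappa'$.
\end{lemma}
{\bf Proof.}
Let $U$ be the minimal solution with amplitude $\kappa'$. By ($\rm P_1$), the processes
$$
h(Y_s)\qquad\mbox{and}\qquad U(Y_s)+\int_0^sf(U(Y_r))\,dr+\int_0^sg(U(Y_r))\,dL_r,
$$
stopped at $\zeta$, agree at every finite stopping time with the conditional expectations of two integrable random variables. The filtration is Brownian, so by the optional section theorem they are continuous martingales. Set
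$$
\Psi(a,b):=(a^{1-m}+c_0b^{1-m})^{-\frac1{m-1}},\qquad c_0:=\kappa^{1-m}-\kappa'^{\,1-m}>0,
$$
for $a,b>0$, and $\Psi:=0$ if $ab=0$. The function $\Psi$ is concave, $\Psi\le a$, $\partial_a\Psi=(\Psi/a)^m$, and $\Psi(\kappa'b,b)=\kappa b$.

Put $V:=\Psi(U,h)$. Where $V>0$, condition (F) gives $\partial_a\Psi(U,h)f(U)\ge f(V)$, and similarly for $g$. Apply It\^o's formula to $\Psi(U(Y_s)+\eta,h(Y_s)+\eta)$ with $\eta>0$. The second-order terms are nonpositive. Letting $s\to\infty$ and $\eta\to0$, we obtain $V\ge\kappa h+\cN[V]$ from Fatou's lemma. Therefore
$$
\psi\le V\le c_0^{-\frac1{m-1}}h=\kappa\big(1-(\kappa/\kappa')^{m-1}\big)^{-\frac1{m-1}}h.
$$

Now let $\psi_1$ be the minimal solution with amplitude $\kappa_1=(\kappa+\kappa')/2$, and set $D:=\psi_1-\psi$. By the bound just proved, $(\kappa_1-\kappa)h\le D\le C\kappa h$. Define $\mathcal K\phi:=\G[f'(\psi)\phi,g'(\psi)\phi]$. Convexity yields
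$$
D\ge(\kappa_1-\kappa)h+\mathcal KD,\qquad\psi-\psi^{(n+1)}\le\mathcal K(\psi-\psi^{(n)}).
$$
The first inequality gives $\mathcal KD\le\rho D$ with $\rho<1$. Since $\psi\le CD$, the second gives $\psi-\psi^{(n)}\le C\rho^nD$.
$\Box$\vspace{5pt}

The next lemma says that the boundary values do not move in a short time, however small $\e$ is.
\begin{lemma}\label{L:2.2}
Let $Z_0$ be a bounded function on $\Ob$ which tends to zero at infinity. There is a nondecreasing function $\omega$, with $\omega(0+)=0$, that has the following property. If $0\le\e\le1$, and $|\psi|\le Z_0$ and $\F_\e[\psi]\le Z_0$ in $Q_T$, then
\begin{equation}\label{eq:2.3}
|\F_\e[\psi](\xi,t)-\kappa\varphi_b(\xi)|\le\omega(t),\qquad\xi\in\partial\Omega,\ 0<t\le T.
\end{equation}
Moreover, in $Q_T$,
\begin{align}
\label{eq:2.4}
|\F_\e[\psi](x,t)-\F_\lay[W](x,t/\e)|&\le\omega(t)&&\mbox{if $\e>0$ and $\psi=W(x,t/\e)$},\\
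\label{eq:2.5}
|\F_0[\psi](x,t)-\F_\st[V](x)|&\le\omega(t)&&\mbox{if $\e=0$ and $\psi=V(x)$}.
\end{align}
\end{lemma}
{\bf Proof.}
Both terms in \eqref{eq:2.3} are uniformly small for large $|\xi|$. So we may assume that $\xi$ lies in a fixed compact set and that $t\le1$. Let $d$ be the distance to $\partial\Omega$, and let $\varrho:=2d-C_1d^2$. For large $C_1$ and small $r_0$ we have, in $\Ob\cap\{|x-\xi|\le r_0\}$,
$$
\varrho\ge d,\qquad|\nabla\varrho|\ge1,\qquad-\Delta\varrho\ge1,\qquad\partial_\nu\varrho=-2\ \mbox{ on }\partial\Omega.
$$
Start $X$ at $\xi$, let $\sigma'$ be its exit time from the open ball of radius $r_0$ about $\xi$, and put $S:=\min\{\zeta_\e(t),\sigma'\}$. Since $L_S\le t$, It\^o's formula for $\varrho$ gives $\E_\xi S\le2t$. Hence
$$
\E_\xi|X_S-\xi|\le(2N\,\E_\xi S)^{1/2}+t\le C\sqrt t,\qquad\mathbb P_\xi(S=\sigma')\le C\sqrt t.
$$

We claim that
\begin{equation}\label{eq:2.6}
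\mathbb P_\xi(S<\sigma',\ X_S\in\Omega)\le3\sqrt t.
\end{equation}
For $\e=0$ this event is empty. For $\e>0$ consider
$$
\chi(x,t):=\mathrm{erf}\Big(\varrho(x)\sqrt{\e/(4t)}\Big)+3\sqrt t.
$$
The function $\mathrm{erf}(z/\sqrt{4\tau})$ solves the heat equation, and it is increasing and concave in $z\ge0$. Therefore $\e\partial_t\chi-\Delta\chi\ge0$ in the ball. On $\partial\Omega$,
$$
\partial_t\chi+\partial_\nu\chi=\frac3{2\sqrt t}-2\sqrt{\frac\e{\pi t}}\ge0.
$$
So $\chi(Y_s)$ is a nonnegative local supermartingale for $s<S$. It starts at $3\sqrt t$ and tends to $1$ on the event in \eqref{eq:2.6}. This proves the claim.

Apply ($\rm P_1$) at $S$. The two integrals contribute at most $Ct$, and $\F_\e[\psi](Y_S)=\kappa\varphi_b(X_S)$ outside an event of probability at most $C\sqrt t$. Since $\varphi_b$ is uniformly continuous, \eqref{eq:2.3} follows.

Finally, $L=0$ up to time $\sigma$. By ($\rm P_1$), the difference in \eqref{eq:2.4} or \eqref{eq:2.5} equals
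$$
\E_x\big[\F_\e[\psi](X_\sigma,t-\e\sigma)-\kappa\varphi_b(X_\sigma);\ \sigma<\infty,\ \e\sigma<t\big],
$$
which is bounded by \eqref{eq:2.3}.
$\Box$\vspace{5pt}

We also need a barrier in the half-space. Let $S_+$ be the upper unit hemisphere and $\Delta_S$ its Laplacian. The first Dirichlet eigenvalue of $-\Delta_S$ is $N-1$, and the eigenfunction is $x_N$.
\begin{lemma}\label{L:2.3}
For $0<b<N-1$ there is a smooth positive function $\Theta$ on $\overline{S_+}$ such that $Z_b(x):=|x|^{-b}\Theta(x/|x|)$ satisfies $-\Delta Z_b=|x|^{-b-2}$ in $\R^N_+$.
\end{lemma}
{\bf Proof.}
We have $b(b+2-N)<N-1$. So the problem $-\Delta_S\Theta-b(b+2-N)\Theta=1$ in $S_+$, $\Theta=1$ on $\partial S_+$, has a positive solution.
$\Box$

\section{Proof of Theorem~\ref{T:1.1}}
In Lemmata~\ref{L:3.1}--\ref{L:3.3} we assume (H) and fix $T\in(0,\infty)$. Set
$$
\beta:=\frac{q-1}{p-1}\in(0,1),\qquad\hat Z:=Z^\beta.
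$$
We repeatedly use that a function bounded by both $\eta$ and $CZ$ is bounded by $C\eta^{1-\beta}\hat Z$.

\begin{lemma}\label{L:3.1}
The following hold for each of the four problems, uniformly in $\e\in[0,1]$. For \eqref{eq:1.1} and \eqref{eq:1.2} they hold in $Q_{T'}$, uniformly in $T'\le T$. For \eqref{eq:1.3} they hold for all $\tau>0$.
\begin{itemize}
\item[{\rm(i)}] $h\le CZ$. If $|\psi|\le C_0Z$, then $\F[\psi]\le CZ$.
\item[{\rm(ii)}] If $|\psi|,|\phi|\le C_0Z$ and $|\psi-\phi|\le\eta$, then $|\F[\psi]-\F[\phi]|\le C\eta^{1-\beta}$.
\item[{\rm(iii)}] There is $\delta>0$ such that $\cN[\delta\hat Z]\le\delta\hat Z/2$.
\end{itemize}
\end{lemma}
{\bf Proof.}
Since $Z$ is bounded, $-\Delta Z\ge cZ^p$. Since $\beta p=\beta-1+q$, we also have $-\Delta\hat Z\ge c\hat Z^p$ and $\partial_\nu\hat Z\ge-K\hat Z$. Apply ($\rm P_2$) to $e^{(K+1)t}Z$ and $e^{(K+1)t}\hat Z$ for \eqref{eq:1.1} and \eqref{eq:1.2}, and to $Z$ and $\hat Z$ for the other two problems. This gives
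$$
h+\G[Z^p,Z]\le CZ,\qquad\G[\hat Z^p,\hat Z]\le C\hat Z.
$$
Assertion (i) follows from $f(\psi)\le CZ^p$ and $g(\psi)\le CZ$. For (ii), note that
$$
|f(\psi)-f(\phi)|\le C\min\{\eta,Z^p\}\le C\eta^{1-\beta}\hat Z^p,\qquad|g(\psi)-g(\phi)|\le C\eta^{1-\beta}\hat Z.
$$
For (iii), note that $f(\delta\hat Z)\le C\delta^p\hat Z^p$ and $g(\delta\hat Z)\le C\delta^m\hat Z$ when $\delta\le1$.
$\Box$

\begin{lemma}\label{L:3.2}
Let $0<\kappa<\kappa'$. There is $\eta>0$ with the following property. If $0\le\e\le1$, $T'\le T$, and a bounded function $\psi$ satisfies $\F^{\kappa'}_\e[\psi]\le\psi+\eta\hat Z$ in $Q_{T'}$, then the minimal solution with amplitude $\kappa$ is bounded in $Q_{T'}$.
\end{lemma}
{\bf Proof.}
Let $\theta:=\kappa/\kappa'$, $\eta:=(1-\theta)\delta/2$ and $\phi:=\theta\psi+(1-\theta)\delta\hat Z$. By convexity and Lemma~\ref{L:3.1}(iii),
$$
0\le\F^\kappa_\e[\phi]\le\theta\F^{\kappa'}_\e[\psi]+(1-\theta)\cN_\e[\delta\hat Z]\le\phi.
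$$
So $\phi$ is a bounded supersolution.
$\Box$\vspace{5pt}

Let $W$, $U$, $V$ be Borel functions on $\Ob\times(0,\infty)$, $Q_T$ and $\Ob$, respectively, with values between $0$ and $CZ$. We call the triple $(W,U,V)$ \emph{matched} if $t\mapsto U(t)$ is continuous on $(0,T]$ in the norm $\|\cdot\|$ and
$$
\lim_{\tau\to\infty}\|W(\tau)-V\|=\lim_{t\to0}\|U(t)-V\|=0.
$$
We then write $[W,U,V]_\e(x,t):=W(x,t/\e)+U(x,t)-V(x)$.

\begin{lemma}\label{L:3.3}
Let $(W,U,V)$ be matched. Then
$$
(\tilde W,\tilde U,\tilde V):=(\F_\lay[W],\F_0[U],\F_\st[V])
$$
is matched. If $|\psi_\e|\le CZ$ and $\psi_\e-[W,U,V]_\e\to0$ uniformly in $Q_T$, then $\F_\e[\psi_\e]-[\tilde W,\tilde U,\tilde V]_\e\to0$ uniformly in $Q_T$.
\end{lemma}
{\bf Proof.}
By Lemma~\ref{L:3.1}(i), all the functions involved are bounded by $CZ$, so Lemma~\ref{L:2.2} applies. Put $z_R:=\sup_{|y|\ge R}Z(y)$, which tends to zero as $R\to\infty$.

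\emph{Step 1: small $t$.} Let $\eta(t_1):=\sup_{t\le t_1}\|U(t)-V\|$. By \eqref{eq:2.4}, \eqref{eq:2.5} and Lemma~\ref{L:3.1}(ii),
\begin{equation}\label{eq:3.1}
\sup_{Q_{t_1}}|\tilde U-\tilde V|+\limsup_{\e\to0}\,\sup_{Q_{t_1}}|\F_\e[\psi_\e](x,t)-\tilde W(x,t/\e)|\le2\omega(t_1)+C\eta(t_1)^{1-\beta}.
\end{equation}
The right-hand side tends to zero with $t_1$.

\emph{Step 2: large $\tau$.} Let $\tau>\Lambda>0$. Apply ($\rm P_1$) to $\tilde W(x,\tau)$ and to $\tilde V(x)$ with $S:=\min\{\sigma,\sigma_R,\Lambda\}$. The terminal values agree if $S=\sigma$, and they are at most $Cz_R$ if $S=\sigma_R$. By ($\rm P_5$), $\mathbb P_x(S=\Lambda)\le C_R/\Lambda$. Hence
$$
\|\tilde W(\tau)-\tilde V\|\le Cz_R+\frac{C_R}\Lambda+C\Lambda\sup_{\tau'\ge\tau-\Lambda}\|W(\tau')-V\|.
$$
Letting $\tau$, $\Lambda$, $R$ tend to infinity in this order, we get $\|\tilde W(\tau)-\tilde V\|\to0$.

\emph{Step 3: $t$ away from zero.} Let $t_1\le t\le T$, $0<r<t_1/2$, and
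$$
S:=\min\{\zeta_0(t-r),\sigma_R,\Lambda\}.
$$
Suppose that $0\le\e\le r/(4\Lambda)$, $|t'-t|\le r/4$ and $t'\le T$, and start $Y$ at $(x,t')$. Its time component stays in $[r/2,T]$ up to $S$. If $S=\zeta_0(t-r)$, then $X_S\in\partial\Omega$ and the time component at $S$ is at most $2r$. So ($\rm P_1$), ($\rm P_5$) and \eqref{eq:2.3} give, for $|\psi|\le CZ$,
\begin{equation}\label{eq:3.2}
\begin{split}
\F_\e[\psi](x,t')&=\kappa\,\E_x[\varphi_b(X_S);\,S=\zeta_0(t-r)]\\
&\quad+\E_x\left[\int_0^Sf(\psi(Y_s))\,ds+\int_0^Sg(\psi(Y_s))\,dL_s\right]+\mathcal E,
\end{split}
\end{equation}
where $|\mathcal E|\le\omega(2r)+Cz_R+C_R/\Lambda$. This bound is arbitrarily small for suitable $r$, $R$, $\Lambda$.

The first term in \eqref{eq:3.2} does not depend on $(\psi,\e,t')$. In the second, $S\le\Lambda$ and $L_S\le T$. Comparing the choices $(U,0,t')$ and $(U,0,t)$, we see that $\tilde U$ is continuous in $t$. Next compare $(\psi_\e,\e,t)$ with $(U,0,t)$. Since the triple is matched,
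$$
\psi_\e(X_s,t-\e s-L_s)-U(X_s,t-L_s)\to0\qquad\mbox{as }\e\to0,
$$
uniformly in $x$, $t$, $s\le S$ and the path. Hence $\F_\e[\psi_\e]-\tilde U\to0$ uniformly on $\Ob\times[t_1,T]$. Together with \eqref{eq:3.1} and Step 2, this proves both assertions.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T:1.1}(a).}
By Lemma~\ref{L:3.1}, $\delta\hat Z$ is a supersolution of \eqref{eq:1.3} for small $\kappa$. So $\kappa^*>0$.

Apply Lemma~\ref{L:3.3} repeatedly, starting from the triple $(0,0,0)$. For every amplitude and all $n$ and $T$, the triple $(w^{(n)},u^{(n)},v^{(n)})$ is matched, and
\begin{equation}\label{eq:3.3}
u_\e^{(n)}-[w^{(n)},u^{(n)},v^{(n)}]_\e\to0\quad\mbox{uniformly in $Q_T$ as $\e\to0$}.
\end{equation}
For any amplitude below $\kappa^*$, Lemma~\ref{L:2.1} gives $w\le CZ$ and $w-w^{(n)}\le C\rho^n$ for all $\tau>0$. Since $w^{(n)}(\tau)\to v^{(n)}$, it follows that $v\le CZ$, $v-v^{(n)}\le C\rho^n$ and $\|w(\tau)-v\|\to0$.

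Let $\kappa<\kappa_1<\kappa_2<\kappa^*$, and take $v$ with amplitude $\kappa_2$. By \eqref{eq:2.5},
$$
|\F_0^{\kappa_2}[v]-v|\le\min\{\omega(t),CZ\},\qquad t\le1.
$$
Lemma~\ref{L:3.2} with $\e=0$ and small $T'$ then gives $T_0(\kappa_1)>0$. Hence $T_0(\kappa+)>0$.

Now let $T<T_0(\kappa+)$. Choose $\kappa<\kappa_1<\kappa_2<\kappa_3<\kappa^*$ with $T<T_0(\kappa_3)$. By Lemma~\ref{L:2.1}, for every amplitude below $\kappa_3$ the triple $(w,u,v)$ is bounded by $CZ$ and is the uniform limit of its iterates. So it is matched. Let $\psi_\e:=[w,u,v]_\e$ with amplitude $\kappa_2$. Lemma~\ref{L:3.3} shows that $\F_\e^{\kappa_2}[\psi_\e]-\psi_\e$ tends to zero uniformly, and this difference is bounded by $CZ$. By Lemma~\ref{L:3.2}, for small $\e$ the solution of \eqref{eq:1.1} with amplitude $\kappa_1$ is bounded in $Q_T$. This proves the lower bound in \eqref{eq:1.5}.

Lemma~\ref{L:2.1} now gives, for amplitude $\kappa$ and with constants independent of $\e$,
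\begin{equation}\label{eq:3.4}
u_\e\le CZ,\qquad0\le u_\e-u_\e^{(n)}\le C\rho^n\qquad\mbox{in }Q_T.
\end{equation}
Together with \eqref{eq:3.3}, this yields \eqref{eq:1.6}.

Finally, suppose that $T_\e(\kappa)>T$ along a sequence $\e\to0$, and let $\kappa''<\kappa$. By Lemma~\ref{L:2.1}, the iterates $u^{(n)}_\e$ with amplitude $\kappa''$ are bounded in $Q_T$ independently of $n$ and $\e$. By \eqref{eq:3.3}, the $u^{(n)}$ obey the same bound. So $T_0(\kappa'')\ge T$, which is the upper bound in \eqref{eq:1.5}.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T:1.1}(b).}
Let $\kappa>0$ be arbitrary and $\tau_1<T_\lay(\kappa)$. Put $\psi_\e(x,t):=w(x,t/\e)$ in $Q_{\e\tau_1}$. Since $f(w)\le Cw$, we have $w\le\kappa e^{C\tau}h_\lay$. For $t\le\e\tau_1$ we also have $\zeta_\e(t)\le\tau_1$, and $|X_s-x|\le\sqrt2|B_s|+\tau_1$ up to that time. It follows that $\psi_\e$ and $\F_\e[\psi_\e]$ are bounded and tend to zero as $|x|\to\infty$, uniformly in $\e$ and $t\le\e\tau_1$. By \eqref{eq:2.4},
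$$
|\F_\e[\psi_\e]-\psi_\e|\le\eta_\e:=\omega(\e\tau_1)\to0.
$$
Let $\ell>0$ be a Lipschitz constant of $f$ and $g$ on $(-\infty,1+\sup_{Q_{\tau_1}}w]$. By \eqref{eq:2.1}, for small $\e$ the operator $\F_\e$ maps the set
$$
\{\psi:\ |\psi-\psi_\e|\le2\eta_\e e^{2\ell t/\e}\mbox{ in }Q_{\e\tau_1}\}
$$
into itself, and it is a contraction in the supremum norm with weight $e^{-2\ell t/\e}$. By ($\rm P_4$) the fixed point is $u_\e$. So $T_\e(\kappa)\ge\e\tau_1$, and $u_\e(x,\e\tau)\to w(x,\tau)$ uniformly in $Q_{\tau_1}$.

Conversely, suppose that $T_\e(\kappa)>\e\tau_2$ along a sequence, and let $\kappa''<\kappa$. By Lemma~\ref{L:2.1}, the solutions with amplitude $\kappa''$ are uniformly bounded in $Q_{\e\tau_2}$. By the convergence just proved, the corresponding $w$ is bounded for $\tau<\min\{\tau_2,T_\lay(\kappa'')\}$. Then ($\rm P_4$) gives $T_\lay(\kappa'')\ge\tau_2$. Lastly, $T_\lay(\kappa)>0$ by ($\rm P_4$), and $T_\lay(\kappa-)<\infty$ if $\kappa>\kappa^*$.
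$\Box$\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{C:1.1}.}
The monotone function $T_0$ has at most countably many discontinuities, so the first assertion follows from \eqref{eq:1.5}. Let $\varphi=0$ and $T_0(\kappa)>0$. Since $v^{(n)}=\lim_{t\to0}u^{(n)}(t)$, the function $v$ is bounded. By ($\rm P_1$) it is a supersolution of \eqref{eq:1.3}, so $\kappa\le\kappa^*$. Thus $T_0(\kappa)=0$ for $\kappa>\kappa^*$, and Theorem~\ref{T:1.1} gives the rest.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Remark~\ref{R:1.1}.}
If $\Omega$ is bounded, take $Z=R^2-|x|^2$ with large $R$. In case (i) we may assume that $b<N-2$ and take $Z=(1+|x|^2)^{-b/2}$. In case (ii) we may assume that $b<N-1$ and take $Z=Z_b(x+e_N)$. In both cases $q=1+2/b<p$ and $|\nabla Z|\le CZ$.

Suppose that $f(s)=s^p$, $\varphi_b\not\equiv0$ and $\kappa^*>0$. For $\kappa<\kappa^*$, the solution of \eqref{eq:1.3} with $\varphi$ replaced by $0$ is bounded for all times, by Lemma~\ref{L:2.1}. It increases to a positive solution of $-\Delta v=v^p$ in $\Omega$. It is classical that there is no such solution in an exterior domain if $(N-2)p\le N$, or in $\R^N_+$ if $p\le p_*$ (see \cite{AS}).
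$\Box$

\section{Proof of Theorem~\ref{T:1.2}}
In this section $\Omega=\R^N_+$, $f(s)=s^p$, $g=0$ and $\gamma:=2/(p-1)$. Note that $p>p_*$ means $\gamma<N-1$. Let $\Gamma$ be the Gauss kernel in $\R^N$, and set $y_*:=(y',-y_N)$,
$$
\Gamma_D(x,y,s):=\Gamma(x-y,s)-\Gamma(x-y_*,s),\qquad k(x,s):=\frac{x_N}s\,\Gamma(x,s),
$$
$$
H_\e(x,t):=\int_0^{t/\e}k\big(x+(t-\e s)e_N,s\big)\,ds,
$$
$$
G_\e(x,y,t):=\e^{-1}\Gamma_D(x,y,t/\e)+H_\e(x-y_*,t).
$$
By \cite[Theorems 1.1 and 1.2]{IKK25} and \cite[Theorem 1.1]{IKK26}, $G_\e$ is the fundamental solution of the linear problem. That is,
\begin{equation}\label{eq:4.1}
\begin{split}
h_\e(x,t)&=\e\int_\Omega G_\e(x,y,t)\varphi(y)\,dy+\int_{\partial\Omega}G_\e(x,y,t)\varphi_b(y)\,dy',\\
\cN_\e[\psi](x,t)&=\int_0^t\int_\Omega G_\e(x,y,t-s)\psi(y,s)^p\,dy\,ds.
\end{split}
\end{equation}
The function $h_\e$ is a classical solution of the linear problem for $t>0$, and
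\begin{equation}\label{eq:4.2}
G_\e(x,y,t)\le C\big(t^{1-N}+\e^{\frac N2-1}t^{-\frac N2}\big).
\end{equation}
We shall use the scaling
\begin{equation}\label{eq:4.3}
u_\e(x,t)\longmapsto\e^{-\gamma}u_\e(x/\e,t/\e),
\end{equation}
which transforms \eqref{eq:1.1} into the same problem with $\e=1$.

The first lemma reduces global existence to existence up to time $1/\e$.
\begin{lemma}\label{L:4.1}
Let $p>p_F$ and $0<\theta<1$. There is $\delta=\delta(N,p,\theta)>0$ such that $T_\e(\theta\kappa)=\infty$ whenever
$$
T_\e(\kappa)>\frac1\e\qquad\mbox{and}\qquad\kappa\,\e^{N-1-\gamma}\left(\e\int_\Omega\varphi+\int_{\partial\Omega}\varphi_b\right)\le\delta.
$$
\end{lemma}
{\bf Proof.}
By \eqref{eq:4.3} we may assume that $\e=1$. By Lemma~\ref{L:2.1}, the solution with amplitude $\theta\kappa$ is at most $C_1\kappa h$ at $t=1$. By \eqref{eq:4.2}, $C_1\kappa h\le C\delta t^{-N/2}$ for $t\ge1$. As in \cite{W}, the function $\alpha(t)C_1\kappa h$ is a supersolution for $t\ge1$ if
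$$
\alpha'=(C\delta t^{-N/2})^{p-1}\alpha^p,\qquad\alpha(1)=1.
$$
Since $N(p-1)>2$, the function $\alpha$ is bounded when $\delta$ is small.
$\Box$\vspace{5pt}

To reach time $1/\e$ we use functions of $x+te_N$, which satisfy the boundary condition automatically. Let $0<b<N-1$, $b\le\gamma$, and $r:=|x+te_N|$. Set
$$
\mathcal Z_b(x,t):=e^{K_1t}Z_b(x+te_N).
$$
We have $|\nabla Z_b(x)|\le C|x|^{-b-1}$ and $b\le bp\le b+2$. Hence, for large $K_1$ and $0<t\le3$,
\begin{equation}\label{eq:4.4}
(\partial_t-\Delta)\mathcal Z_b\ge c\,(r^{-b-2}+r^{-b})\ge c'\mathcal Z_b^p,\qquad(\partial_t+\partial_\nu)\mathcal Z_b\ge0.
\end{equation}
Define
$$
\lambda_\e:=\e^{\gamma-N+1}\ \mbox{ if }p<p_*,\qquad\lambda_\e:=\big((p-1)A|\log\e|\big)^{-\frac1{p-1}}\ \mbox{ if }p=p_*.
$$

\begin{lemma}\label{L:4.2}
Let $p\le p_*$. There is $a_0>0$, equal to $1$ if $p=p_*$, with the following property. For $0<a<a_0$, $r_1>0$ and all sufficiently small $\e$, problem \eqref{eq:1.1} with initial function $a\lambda_\e P(x+r_1e_N)$ on $\Ob$ has a bounded solution in $Q_{2/\e}$.
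\end{lemma}
{\bf Proof.}
Choose $b\in(0,N-1)$ with $b+2\ge N$, and also with $b+2\ge(N-1)p$ if $p<p_*$. For small $\delta>0$ we construct a function $W$ on $\Ob\setminus\{0\}$ and a nondecreasing function $\mu$ such that
\begin{equation}\label{eq:4.5}
\begin{split}
&\mu(|x|)P\le W\le C\delta|x|^{1-N},\\
&\partial_{x_N}W-\Delta W\ge(1+c_0)W^p-C\delta\,(|x|^{-b-2}+|x|^{-b}),
\end{split}
\end{equation}
with $c_0>0$ and $C$ independent of $\delta$. If $p<p_*$, we take $\mu\equiv\delta$ and $W=\delta P$.

Let $p=p_*$, so that $(N-1)p=N+1$. In polar coordinates,
$$
A=\int_{S_+}x_NP^p,\qquad\int_{S_+}x_NP=\frac1N.
$$
Fix $A'>A$ with $a^{p-1}A'<A$, and define $c_1>0$ by $A'=A+c_1\int_{S_+}x_N$. Then $P^p-NA'P+c_1$ is orthogonal to $x_N$ on $S_+$. By the Fredholm alternative, there is $\Theta_1\in C^2(\overline{S_+})$, vanishing on $\partial S_+$, such that
$$
-\Delta_S\Theta_1-(N-1)\Theta_1=P^p-NA'P+c_1.
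$$
After adding a multiple of $x_N$, we have $\Theta_1\ge0$. The function $P_1:=|x|^{1-N}\Theta_1(x/|x|)$ satisfies
$$
-\Delta P_1=P^p-NA'|x|^{-2}P+c_1|x|^{-N-1}.
$$
For $s\le1$ put
$$
\mu(s):=\big(\delta^{1-p}+(p-1)A'|\log s|\big)^{-\frac1{p-1}},
$$
so that $\dot\mu:=s\mu'=A'\mu^p$. Continue $\mu$ to $s\ge1$ as a smooth nondecreasing function which is constant for $s\ge2$ and is $O(\delta)$ in $C^2([1,2])$. Set
$$
W:=\mu(|x|)P+\mu(|x|)^pP_1.
$$
A computation gives $-\Delta(\mu P)=|x|^{-2}(N\dot\mu-\ddot\mu)P$. So for $|x|\le1$,
\begin{align*}
-\Delta W&=\mu^p\big(P^p+c_1|x|^{-N-1}\big)+O(\mu^{2p-1}|x|^{-N-1}),\\
W^p&=\mu^pP^p+O(\mu^{2p-1}|x|^{-N-1}).
\end{align*}
Since $\mu\le\delta$ there, $-\Delta W\ge(1+c_0)W^p$ for $|x|\le1$ and small $\delta$. For $|x|\ge1$ we have $|\Delta W|+W^p\le C\delta|x|^{-N-1}$. Also $|\nabla W|\le C\delta|x|^{-N}$ everywhere. This proves \eqref{eq:4.5}.

In both cases let $\psi(x,t):=W(x+te_N)+\Lambda\delta\mathcal Z_b(x,t)$. Then
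$$
\psi^p\le(1+c_0)W(x+te_N)^p+C(\Lambda\delta\mathcal Z_b)^p.
$$
By \eqref{eq:4.4} and \eqref{eq:4.5}, $\partial_t\psi+\partial_\nu\psi\ge0$ on $\partial\Omega$, and for $t\le3$,
$$
\partial_t\psi-\Delta\psi-\psi^p\ge(c\Lambda\delta-C\delta-C\Lambda^p\delta^p)(r^{-b-2}+r^{-b}).
$$
We fix $\Lambda$ large and then $\delta$ small, so that the right-hand side is nonnegative. Thus $\psi(x,t+r_1\e)$ is a bounded supersolution in $Q_2$ of the problem with $\e=1$, and its initial value is at least $\mu(r_1\e)P(x+r_1\e e_N)$.

The scaling \eqref{eq:4.3} turns the given initial function into $a\lambda_\e\e^{N-1-\gamma}P(x+r_1\e e_N)$. If $p<p_*$, we conclude with $a_0=\delta$. If $p=p_*$, we conclude because $\mu(r_1\e)/\lambda_\e\to(A/A')^{1/(p-1)}>a$.
$\Box$\vspace{5pt}

Let $\kappa^i_\e$ and $\kappa^b_\e$ be the thresholds for global existence for the data $(\varphi,0)$ and $(0,\varphi_b)$, respectively. By ($\rm P_3$),
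\begin{equation}\label{eq:4.6}
\frac1{\kappa^b_\e}\le\frac1{\kappa_\e}\le\frac1{\kappa^b_\e}+\frac1{\kappa^i_\e}.
\end{equation}

\begin{lemma}\label{L:4.3}
Let $p_F<p\le p_*$. Then $\kappa^i_\e/\lambda_\e\to\infty$ as $\e\to0$. Moreover, $\liminf\kappa^b_\e M/\lambda_\e$ is positive, and it is at least $1$ if $p=p_*$.
\end{lemma}
{\bf Proof.}
Consider first the data $(\varphi,0)$, and let $\tau\ge1$. We have
$$
\Gamma_D(x,y,\tau)\le\frac{x_Ny_N}\tau\,\Gamma(x-y,\tau),\qquad k(x,s)\le Cs^{-1/2}\Gamma(x,2s).
$$
Since $\varphi$ is bounded and has compact support, \eqref{eq:4.1} gives
$$
h_\e(x,\e\tau)\le\big(C\tau^{-1}x_N+C_\tau\e\big)(1+|x|)^{-N}\le\big(C\tau^{-1}+C_\tau\e\big)P(x+e_N).
$$
Let $\kappa=a\lambda_\e$ with any $a>0$. For $t\le\e\tau$ we have $\zeta_\e(t)\le\tau$, and so $\cN_\e[2\kappa h_\e]\le C\kappa^p\tau h_\e$. Since $\kappa\to0$, the function $2\kappa h_\e$ is a supersolution in $Q_{\e\tau}$ for small $\e$. Taking $\tau$ large and then $\e$ small, we obtain
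$$
u_\e(x,\e\tau)\le\frac{a_0}2\lambda_\e P(x+e_N).
$$
By Lemma~\ref{L:4.2}, $T_\e(\kappa)>1/\e$. Since $\kappa\e^{N-\gamma}\le a\e\to0$, Lemma~\ref{L:4.1} gives $\kappa^i_\e\ge a\lambda_\e/2$ for small $\e$. This proves the first assertion.

Now consider the data $(0,\varphi_b)$, and let $\eta>0$. The function $\varphi_b$ is continuous and has compact support. So for small $r_1$,
$$
\varphi_b(x)\le\int_{\partial\Omega}P(x-y+r_1e_N)\varphi_b(y)\,dy'+\eta P(x+e_N),\qquad x\in\partial\Omega.
$$
Average the horizontal translates of the solutions from Lemma~\ref{L:4.2} accordingly. By ($\rm P_3$), $T_\e(\kappa)>1/\e$ if $\kappa(M+\eta)=a\lambda_\e$, $a<a_0$ and $\e$ is small. If $p<p_*$, the mass condition of Lemma~\ref{L:4.1} holds for small $a$. If $p=p_*$, it holds for every $a$ and $\theta$ once $\e$ is small. In that case we let $a\to1$, $\theta\to1$ and $\eta\to0$.
$\Box$

\begin{lemma}\label{L:4.4}
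If $p=p_*$, then $\limsup_{\e\to0}\kappa^b_\e M/\lambda_\e\le1$.
\end{lemma}
{\bf Proof.}
Let $0<a<\limsup\kappa^b_\e M/\lambda_\e$, and take $\varphi=0$ and $\kappa=a\lambda_\e/M$. Along a sequence $\e\to0$, Lemma~\ref{L:2.1} and \eqref{eq:4.2} give $u_\e(0,t)\le C\kappa t^{1-N}$ for $t\le1/\e$.

Fix $\theta\in(0,1)$ and $R>1$. We claim that there is $\eta\in(0,1)$ such that
$$
H_\e(x-y_*,t-s)\ge\theta P(x+te_N)
$$
whenever $|x|\le Rt$, $|y|\le R\eta t$, $0\le s\le\eta t$ and $\e t\le\eta$. Since $H_\e(tx,t\vartheta)=t^{1-N}H_{t\e}(x,\vartheta)$, we may assume that $t=1$. The claim then follows from $\int_0^\infty k(x,s)\,ds=P(x)$, Fatou's lemma and compactness.

Choose $t_0$ such that $\varphi_b$ is supported in $\{|y|\le R\eta t_0\}$, and set
$$
\mathcal M(t):=\kappa M+\int_0^t\int_{\Omega\cap\{|y|<Rs\}}u_\e(y,s)^p\,dy\,ds.
$$
By \eqref{eq:4.1} and the claim,
$$
u_\e(x,t)\ge\theta\mathcal M(\eta t)P(x+te_N),\qquad|x|\le Rt,\quad t_0\le t\le\eta/\e.
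$$
Taking $x=0$, we get $\mathcal M(\eta t)\le C\kappa$ in this range of $t$. Integrating the $p$-th power and using $(N-1)p=N+1$, we get
$$
\mathcal M(t)\ge\kappa M+\theta^pA_R\int_{t_0}^t\mathcal M(\eta s)^p\,\frac{ds}s,\qquad A_R:=\int_{\Omega\cap\{|x|<R\}}P(x+e_N)^p\,dx.
$$
So the function $J(z):=\liminf\mathcal M(\e^{-z})/(\kappa M)$, taken along our sequence, is bounded and nondecreasing on $(0,1)$. Substitute $s=\e^{-z'}$. Fatou's lemma, and the continuity of $J$ almost everywhere, give
$$
J(z)\ge1+\frac{a^{p-1}\theta^pA_R}{(p-1)A}\int_0^zJ(z')^p\,dz',\qquad0<z<1.
$$
The solution of the corresponding equation blows up at $z=A/(a^{p-1}\theta^pA_R)$, so this number is at least $1$. Letting $\theta\to1$ and $R\to\infty$, we obtain $a\le1$.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T:1.2}.}
We first note that $\kappa^*$ and $\kappa^b_1$ are finite. Otherwise Lemma~\ref{L:2.1} would give $\kappa^p\cN[h]\le C\kappa h$ for all $\kappa$, for the corresponding problem. This is impossible because $\cN[h]\not\equiv0$.

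\emph{Assertion {\rm(a)}.} Condition (H) holds with $Z=Z_b(x+e_N)$, where $\gamma<b<N-1$, and then $\hat Z\le C|x+e_N|^{-\gamma}$. Theorem~\ref{T:1.1} gives $\kappa^*>0$ and $\limsup\kappa_\e\le\kappa^*$.

Let $\kappa<\kappa^*$. The process $X_s+(t-L_s)e_N=x+te_N+\sqrt2B_s$ is a free Brownian motion which first meets $\partial\Omega$ at time $\zeta_0(t)$. Hence $u^{(n)}(x,t)=v^{(n)}(x+te_N)$ for all $n$, and $u(x,t)=v(x+te_N)$, a formula known from \cite{FIK16}. In particular, $T_0=\infty$ on $(0,\kappa^*)$.

For fixed $T$, it follows from \eqref{eq:1.6}, \eqref{eq:3.4} and $v\le CZ$ that
$$
u_\e(x,T)\le v(x+Te_N)+o(1)\hat Z(x)\le\big(CT^{\gamma-b}+o(1)\big)|x+Te_N|^{-\gamma}
$$
as $\e\to0$, with $C$ independent of $T$. By \eqref{eq:4.3} and \eqref{eq:4.4}, there is $\delta>0$ such that $\delta e^{K_1\e t}Z_\gamma(x+te_N)$ is a supersolution for $T\le t\le2/\e$. It lies above $u_\e$ at $t=T$ if $T$ is large and $\e$ is small. So $T_\e(\kappa)>1/\e$ for small $\e$. Since $\e^{N-1-\gamma}\to0$ and $\kappa<\kappa^*$ is arbitrary, Lemma~\ref{L:4.1} gives $\liminf\kappa_\e\ge\kappa^*$.

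By Lemma~\ref{L:2.1} and \eqref{eq:4.2}, $\|u_\e(t)\|\le Ct^{-N/2}$ for $t\ge1$ and small $\e$. The norms $\|u(t)\|$ and $\|w(t/\e)-v\|$ also tend to zero as $t\to\infty$, uniformly in $\e$. So \eqref{eq:1.6} extends to all $t>0$.

\emph{Assertion {\rm(b)}} follows from \eqref{eq:4.6} and Lemmata~\ref{L:4.3} and~\ref{L:4.4}.

\emph{Assertion {\rm(c)}.} Here $\e=1$ in $H_1$ and $\cN_1$. Let $M_p$ be the supremum of those $a\ge0$ for which
\begin{equation}\label{eq:4.7}
U=aH_1+\cN_1[U]\quad\mbox{in }\Ob\times(0,\infty)
\end{equation}
has a solution with $0\le U\le CH_1$ for some $C$. Put
$$
\phi_\e:=M^{-1}\e^{1-N}\varphi_b(\cdot/\e),\qquad a_\e:=\kappa^b_\e M/\lambda_\e.
$$
Then $\phi_\e$ is a probability density on $\partial\Omega$. By \eqref{eq:4.3}, $a_\e$ is the threshold in $a$ for global existence in the problem with $\e=1$ and data $(0,a\phi_\e)$.

If $U\le CH_1$ solves \eqref{eq:4.7}, then by Jensen's inequality the convolution $\phi_\e*U$ in $x'$ is a bounded supersolution of that problem. So $a_\e\ge M_p$ for every $\e\in(0,1]$, and in particular $M_p\le a_1<\infty$.

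Conversely, let $0<a<\limsup a_\e$. By Lemma~\ref{L:2.1}, along a sequence the solutions with data $(0,a\phi_\e)$ are bounded by $C\phi_\e*H_1$, and $\phi_\e*H_1\to H_1$ pointwise. By Fatou's lemma, their lower limit is a supersolution of \eqref{eq:4.7} bounded by $CH_1$. The minimal solution of \eqref{eq:4.7} lies below it, so $a\le M_p$.

Thus $a_\e\to M_p$, and $M_p>0$ by Lemma~\ref{L:4.3}. The same lemma and \eqref{eq:4.6} give $\kappa_\e/\kappa^b_\e\to1$, which completes the proof.
$\Box$

\end{document}
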